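\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\CC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title{Exact asymptotics for unusually large components in percolation on random regular graphs of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $p$-bond percolation on a uniformly random simple $d$-regular graph with $n$ vertices, where $3\le d\le n-1$ is arbitrary and the odds $p/(1-p)$ are within a constant factor of their critical value. For every $n^{2/3}\ll k\le n$ we find, up to a factor $1+o(1)$, the probability that the component of a given vertex has $k$ vertices. We deduce exact upper tail asymptotics for the largest component. For example, if $p=1/(d-1)$ and $1\ll A\ll n^{1/12}$, then
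\[\P(|\CC_{\max}|>An^{2/3})\sim\sqrt{\frac{8d^2}{9\pi(d-1)(d-2)}}\;A^{-3/2}e^{-\frac{(d-1)(d-2)}{8d^2}A^3},\]
and the exponent $1/12$ is best possible. This solves both open problems of De Ambroggio and Roberts, who obtained the order of magnitude for fixed $d$ and $A\ll n^{1/30}$.

\medskip\noindent\textbf{Keywords}: Random regular graph, percolation, component size, large deviations, switching
\end{abstract}

\section{Introduction}

Let $3\le d\le n-1$ with $dn$ even, and let $p\in(0,1)$. Choose a simple $d$-regular graph $\G(n,d)$ on $[n]$ uniformly at random, keep each edge independently with probability $p$, and call the result $\G(n,d,p)$. We write $\CC_{\max}$ for a largest component and $\CC(V_n)$ for the component of a uniformly chosen vertex. The case $d=n-1$ is the Erd\H os--R\'enyi graph.

When $p=(1+\lambda n^{-1/3})/(d-1)$ with $\lambda$ fixed, $|\CC_{\max}|$ has order $n^{2/3}$. This is due to Nachmias and Peres \cite{NP} for fixed $d$ (see also Pittel \cite{P08}), and to Joos and Perarnau \cite{JP} for all $d$. Put
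\[\sigma^2=\frac{(d-1)(d-2)}{d^2},\qquad \lambda_*=\frac{2d\lambda}{d-2},\qquad G_\lambda(A,d)=\frac{\sigma^2}{8}A(A-\lambda_*)^2.\]
De Ambroggio and Roberts \cite[Theorem 1.1]{DR} showed that for fixed $d$, $A_0\le A=o(n^{1/30})$ and $|\lambda|\le A(1-2/d)/(3(d-1))$,
\begin{equation}\label{old}
\P(|\CC_{\max}|>An^{2/3})\asymp A^{-3/2}e^{-G_\lambda(A,d)},
\end{equation}
with a similar estimate for $\CC(V_n)$. They asked for the exact constants, and whether the result survives when $1\ll d<n-1$.

We answer both questions, and we also allow all sizes up to $n$ and values of $p$ far outside the critical window. Writing $u=p/(1-p)$, our only assumption on $p$ is that, for an arbitrary constant $K$,
\begin{equation}\label{ass}
K^{-1}\le(d-2)u\le K.
\end{equation}
The critical point is $(d-2)u=1$.

The answer involves three auxiliary parameters. Let $\tau(s)=s(1+s)^{1-d}$ and $w(s)=s(1+s)$. For $\kappa\in(0,1]$, there are unique $0<u_0<1/(d-2)<u_1$ and $u_2\ge0$ (see Section \ref{param}) with
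\begin{equation}\label{system}
\tau(u_0)=\tau(u_1),\qquad u_1-u_0+u_2=u,\qquad (1-\kappa)\big(w(u_1)-w(u_0)\big)=\kappa\,w(u_2).
\end{equation}
For a triple $(f_i)$ write $\br f=f_1-f_0+f_2$. Set
\[w_i=w(u_i),\quad b_i=\frac{(d-1)u_i}{1+u_i},\quad z_i=(1+u_i)\sqrt{\frac p{\br w}},\quad e_i=1+2(1-\kappa)u_i+2\kappa u_2,\]
and define
\begin{align*}
I(\kappa)&=\kappa\log\frac{\kappa}{z_1^d-z_0^d}+(1-\kappa)\log\frac{1-\kappa}{z_2^d},\\
B(\kappa)&=(1-b_0)\Big(\frac{\kappa u(1+u_2)}{u_0(b_1-1)e_0+u_1(1-b_0)e_1}\Big)^{1/2},\\
\Xi(\kappa)&=\frac{d^2-1}4-\frac{\br b}{2p}-\frac{\br b^2}{4u^2}-\frac{(2-p)\br{b^2}}{4p}.
\end{align*}
Despite its appearance, $\Xi$ is bounded uniformly in $d$. Finally, let $\rho$ be the probability that the root of the $d$-regular tree lies in an infinite cluster under $p$-bond percolation; thus $\rho=0$ for $p\le1/(d-1)$.

\begin{thm}\label{main}
Let $d$, $p$ and $k$ depend on $n$, with $3\le d\le n-1$ and $n^{2/3}\ll k\le n$, and assume \eqref{ass}. Put $\kappa=k/n$ and
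\[\Pi=B(\kappa)e^{\Xi(\kappa)}\binom nk(z_1^d-z_0^d)^kz_2^{d(n-k)}.\]
\begin{itemize}
\item[(a)] We have $\P(|\CC(V_n)|=k)\sim\kappa\Pi$.
\item[(b)] If $\kappa\ge\rho$, then $\P(|\CC_{\max}|=k)\sim\Pi$.
\item[(c)] If $k-\rho n\gg n/\sqrt k$, then
\[\P(|\CC_{\max}|\ge k)\sim\frac{\Pi}{1-\tau(u_2)/\tau(u_0)}\quad\text{and}\quad\P(|\CC(V_n)|\ge k)\sim\kappa\,\P(|\CC_{\max}|\ge k).\]
\end{itemize}
\end{thm}

If $n-k\to\infty$, Stirling's formula gives $\Pi\sim Be^{\Xi}e^{-nI(\kappa)}/\sqrt{2\pi n\kappa(1-\kappa)}$. The hypothesis of (c) is automatic for $p\le1/(d-1)$. For larger $p$ it says that $k$ exceeds $\rho n$ by many multiples of the fluctuation scale of the giant component. Near criticality the formula simplifies.

\begin{cor}\label{cor}
Let $3\le d\le n-1$, $p=(1+\lambda n^{-1/3})/(d-1)$ and $A\to\infty$.
\begin{itemize}
\item[(i)] If $A+|\lambda|=o(n^{1/12})$ and $A^{1/2}(A-\lambda_*)\to+\infty$, then
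\[\P(|\CC_{\max}|>An^{2/3})\sim\sqrt{\frac8{9\pi}}\,\frac{A^{1/2}e^{-G_\lambda(A,d)}}{\sigma(A-\lambda_*)(A-\lambda_*/3)}.\]
\item[(ii)] If $\lambda=0$ and $A=o(n^{1/3})$, then
\[\P(|\CC_{\max}|>An^{2/3})\sim\sqrt{\frac8{9\pi}}\,\frac{e^{-nI(An^{-1/3})}}{\sigma A^{3/2}},\qquad I(\kappa)=\sigma^2\Big(\frac{\kappa^3}8+\frac{\kappa^4}{12}\Big)+O(\kappa^5).\]
\end{itemize}
In both cases $\P(|\CC(V_n)|>An^{2/3})\sim An^{-1/3}\P(|\CC_{\max}|>An^{2/3})$.
\end{cor}

So for $\lambda=o(A)$ the two constants requested in \cite{DR} both equal $\sqrt{8/(9\pi)}/\sigma$. Part (ii) shows that \eqref{old} fails, for every $d$, when $\lambda=0$ and $n^{1/12}\ll A\ll n^{1/3}$.

\subsection{Related work}

For the Erd\H os--R\'enyi graph, exact tail asymptotics in the critical window are due to Pittel \cite{P01} and Roberts \cite{R}, the latter for $k\le n^{3/4}$. Stepanov \cite{S} found the exact asymptotic probability of connectedness, which is the case $d=n-1$, $k=n$ of Theorem \ref{main}. On the logarithmic scale, large deviations of component sizes were studied by O'Connell \cite{O} for the Erd\H os--R\'enyi graph, and by Bhamidi, Budhiraja, Dupuis and Wu \cite{BBDW} for the configuration model.

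Our proof is enumerative, unlike that of \cite{DR}, and borrows several ideas. We count connected graphs through their cores, following Pittel and Wormald \cite{PW}. Lemma \ref{gf} is the bounded-degree analogue of a formula of de Panafieu \cite{dP}, combined with a connectivity estimate that goes back to \L uczak \cite{L}. The Gaussian formula for monomer--dimer partition functions is classical; see \cite{HL}.

We also need the probability that $\G(n,d)$ contains a given graph with $O(n)$ edges. McKay treated the sparse and dense cases \cite{M85,M11}; see also Gao \cite{G}. We cover all degrees by estimating ratios of edge probabilities, in the spirit of Liebenau and Wormald \cite{LW}, using the ``curveball'' exchange of \cite{SN}.

\subsection{Open problems}

We do not treat $k=O(n^{2/3})$, although such components are also rare in the subcritical phase. Our probabilities are averaged over $\G(n,d)$, as in \cite{DR}. It would be interesting to know when the same asymptotics hold for a typical realisation of that graph.

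\subsection{Graph-theoretic terminology and general notation}

Limits are taken as $n\to\infty$. Since our estimates hold along all sequences of parameters, they are uniform. The constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $K$ and other declared constants, but never on $d$. We write $(a)_j$ for a falling factorial, and $\Gamma(a)$, $\Gamma[a]$ for the open and closed neighbourhoods of a vertex. Throughout, $\Delta=n^{1/100}$, and a quantity is \emph{negligible} if it is $O(e^{-C\Delta})$ for every $C$.

For a multigraph with degrees $h_a\le d$, put $r_a=d-h_a$ and
\begin{gather*}
P_1=m=\tfrac12\sum_ah_a,\qquad P_2=\sum_a\binom{h_a}2,\qquad P_3=\sum_{ab}(h_a-1)(h_b-1),\\
R_1=\sum_ar_a,\qquad R_2=\sum_a(r_a)_2,\qquad R_3=\sum_{ab}r_ar_b,\qquad J=\sum_ah_a\mathbf 1_{\{h_a>\Delta\}},
\end{gather*}
where $\sum_{ab}$ runs over the edges. On $n$ vertices,
\begin{equation}\label{RP}
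\begin{gathered}
R_1=dn-2P_1,\qquad R_2=(d)_2\,n-4(d-1)P_1+2P_2,\\
R_3=(d-1)^2P_1-2(d-1)P_2+P_3.
\end{gathered}
\end{equation}

\subsection{The configuration model}

Give each vertex $d$ labelled stubs. A \emph{matching} is any set of disjoint pairs of stubs, and we view it as a multigraph. Let $\P^*$ be the law of the matching $\omega$ obtained from a uniform perfect matching of the $dn$ stubs by keeping each pair with probability $p$. If $\omega$ has $m$ pairs, then
\[\P^*(\omega)=p^m(1-p)^{dn/2-m}\frac{(dn-2m-1)!!}{(dn-1)!!}.\]
A simple graph $H$ with degrees $h_a\le d$ arises from $\prod_a(d)_{h_a}$ matchings. Therefore
\begin{equation}\label{L}
\frac{\P(\G(n,d,p)=H)}{\P^*(\omega\text{ has graph }H)}=L(H):=\P(H\subset\G(n,d))\,\frac{\prod_{i=0}^{m-1}(dn-2i-1)}{\prod_a(d)_{h_a}}.
\end{equation}

\subsection{Structure of the paper}

Section \ref{rep} writes $\P^*$ as a mixture of monomer--dimer laws and studies the parameters in \eqref{system}. Section \ref{local} proves parts (a) and (b) of Theorem \ref{main}. Section \ref{tail} proves part (c) and Corollary \ref{cor}.

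\section{The monomer--dimer representation}\label{rep}

For $x>0$, give a matching weight $x$ for each unmatched stub. Let $M_\nu(x)$ be the total weight of the matchings on $\nu$ vertices, $\Q_{\nu,x}$ the corresponding probability measure, and $Z_\nu(x)$ the total weight of the connected matchings.

If $X$ is centred Gaussian with variance $1/u$, then $\P^*(\omega)=p^{dn/2}\,\E|X|^{dn-2m}/(dn-1)!!$. We may therefore regard $\P^*$ as the law of a pair $(x,\omega)$ in which $\omega$ has law $\Q_{n,x}$ given $x$. Let $\cE$ be the event that $[k]$ is the vertex set of a component. Then
\begin{equation}\label{mix}
\P^*(\cE)=\frac{p^{dn/2}}{(dn-1)!!}\sqrt{\frac{2u}\pi}\int_0^\infty e^{-ux^2/2}Z_k(x)M_{n-k}(x)\,dx,
\end{equation}
and the integrand is proportional to the density of $x$ given $\cE$. Given $x$ and $\cE$, the matchings on $[k]$ and on its complement are independent. The first has law $\Q_{k,x}$ conditioned to be connected, and the second has law $\Q_{n-k,x}$.

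We call $x$ \emph{admissible} if $x\asymp d\sqrt n$.

\begin{lem}\label{md}
Let $x$ be admissible and $0\le\nu\le Cn$. Define $y\ge0$ by $y(x+y)=d\nu$, and put $\theta=y/(x+y)$. Then
\[M_\nu(x)\sim(1+\theta)^{-1/2}(x+y)^{d\nu}e^{-y^2/2}.\]
Under $\Q_{\nu,x}$, a stub is matched with probability at most $\theta$. This remains true after revealing the partners, or lack of partners, of other stubs, provided that it is not one of those partners.
\end{lem}

\begin{proof}
We have $M_\nu(x)=\E(x+\xi)^{d\nu}$ for a standard Gaussian $\xi$. On $s>-x$ the function $d\nu\log(x+s)-s^2/2$ has its maximum at $y$. Its second derivative is at most $-1$, and equals $-(1+\theta)+o(1)$ for $s=y+O(1)$. Laplace's method gives the formula. The range $s<-x$ reflects onto $s>-x$ with an extra factor $e^{-2x(x+s)}$, so it does not contribute.

Revealing partners leaves the same model on fewer stubs. Let $o_N$ be the odds that a given one of $N$ stubs is matched, and define $s_N\ge0$ by $w(s_N)=N/x^2$. Conditioning on the partner of a stub gives $o_1=0$ and $o_N(1+o_{N-1})=(N-1)/x^2$. By induction $s_{N-1}\le o_N\le s_N$. The lower bound is immediate, and the upper bound follows from
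\[2s_N(1+s_{N-2})-w(s_N)-w(s_{N-2})=(s_N-s_{N-2})-(s_N-s_{N-2})^2\ge0.\]
Finally $s_N\le s_{d\nu}=y/x$ for $N\le d\nu$.
\end{proof}

\subsection{The parameters $u_0$, $u_1$ and $u_2$}\label{param}

Put $\eta=1/(d-2)$, $v=u/\eta$, $v_i=u_i/\eta$ and $\delta=v_1-v_0$. Then $\tau(\eta s)=\eta e^{-g(s)}$, where
\[g(s)=-\log s+(1+1/\eta)\log(1+\eta s),\qquad g'(s)=\frac{s-1}{s(1+\eta s)}.\]
For each $\delta\ge0$, the equation $\int_0^1g'(v_0+s\delta)\,ds=0$ has a unique solution $v_0$. For $\delta>0$ this equation says that $\tau(u_0)=\tau(u_1)$, and we then call $u_0,u_1$ \emph{conjugate}. By the implicit function theorem, $v_0$ and $v_1$ are analytic in $(\delta,\eta)\in[0,\infty)\times[0,1]$, with $\partial_\delta v_0<0<\partial_\delta v_1$. Near $\delta=0$,
\begin{equation}\label{conj}
v_0,\,v_1=1\mp\frac\delta2+\frac{d}{12(d-1)}\delta^2+O(\delta^3).
\end{equation}
With $v_2=v-\delta$, the ratio $\kappa=(w_1-w_0)/\br w$ increases from $0$ to $1$ as $\delta$ runs over $[0,v]$, and $d\kappa/d\delta\asymp1$. So \eqref{system} has a unique solution.

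Uniformity in $d$ comes from the compactness of the range of $\eta$. For bounded $\delta$ we have
\[1-b_0\asymp b_1-1\asymp\delta,\qquad w_1-w_0\asymp\delta/d.\]
An analytic function of order $\delta^j$ equals $\delta^j$ times a positive continuous function. All prefactors below are built from such functions and powers of $d$, so they change by a factor $1+o(1)$ when $\delta$ does. In particular $B(\kappa)/\kappa\asymp1$, and this ratio is uniformly continuous. Since $p/\br w=(1+u)^{-1}(1+\br{u^2}/u)^{-1}$, we also have $z_i^d\asymp1$ and $z_1^d-z_0^d\asymp\kappa$.

\begin{lem}\label{rate}
We have $I(0+)=0$ and $I'(\kappa)=g(v_2)-g(v_0)=\log(\tau(u_0)/\tau(u_2))$. Moreover, $\kappa\ge\rho$ if and only if $v_2\le v_0$. The function $I$ is increasing and convex on $[\rho,1]$, and $I''(\kappa)\asymp\kappa+(1-v)_+$ for $\rho<\kappa\le1-c$.
\end{lem}

\begin{proof}
As $\kappa\to0$ we have $z_2\to1$, so $I\to0$. Since $w_i=\tau(u_i)(1+u_i)^d$, we have $\kappa z_i^d/(z_1^d-z_0^d)=w_i/\br w$ for $i=0,1$. Also $1-\kappa=w_2/\br w$. Denote derivatives in $\kappa$ by primes. As $\br{u'}=0$, we have $\br w'=2\br{uu'}$, and hence $\br{wz'/z}=\br{uu'}-\br w'/2=0$. The terms of $I'$ containing $z_i'$ therefore cancel, leaving
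\[I'=\log\frac{\kappa z_2^d}{(1-\kappa)(z_1^d-z_0^d)}=\log\frac{\tau(u_0)}{\tau(u_2)}.\]

Next, $v_2\le v_0$ is equivalent to $u_1\ge u$, which always holds if $v\le1$. Suppose that $v>1$ and $u_1=u$. Then $s=(1+u_0)/(1+u)<1$ solves $s=1-p+ps^{d-1}$, and $1-\kappa=w_0/w_1=s^d$. That is, $\kappa=\rho$.

Finally, $\partial_\delta I'=|g'(v_2)|-|g'(v_0)||\partial_\delta v_0|$ for $v_2\le v_0$. Here $|g'|$ decreases on $(0,1)$ and $|\partial_\delta v_0|=1-\partial_\delta v_1\le1-c$. So $I''\asymp|g'(v_2)|$. For $\kappa\le1-c$ this has the order of $1-v_2=1-v+\delta$, which is at least $1-v_0\asymp\delta$.
\end{proof}

\subsection{Proof ideas}

We find $Z_k(x)$ by a saddle point calculation and evaluate \eqref{mix} by Laplace's method. To pass to simple graphs, we show that $L$ is essentially a bounded function of $P_1/n$, $P_2/n$ and $P_3/n$, whatever the value of $d$.

These statistics remain concentrated given the very rare event $\cE$. The reason is that the connected matching on $[k]$ looks like the giant component of a system with odds $u_1$, whose complement has odds $u_0$, while the matching outside $[k]$ has odds $u_2$. This also explains the signed sums $\br\cdot$.

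\section{Proof of Theorem \ref{main}: local estimates}\label{local}

In this section we let the parameters depend on $x>0$. We take $u_0,u_1$ conjugate and $u_2\ge0$, with
\begin{equation}\label{xsys}
x^2(w_1-w_0)=dk,\qquad x^2w_2=d(n-k).
\end{equation}
The solution of \eqref{system} corresponds to the admissible value $x_*=(dn/\br w)^{1/2}$. For admissible $x$ we have $\delta\asymp\kappa$. Put
\[y_i=xu_i,\qquad\theta_i=\frac{u_i}{1+u_i},\qquad\gamma_i=\frac{u_i}{|1-b_i|},\qquad\chi=\frac{(1+2u_0)\gamma_0+(1+2u_1)\gamma_1}{w_1-w_0}.\]
Along conjugate pairs, differentiation with respect to $\log\tau$ sends $u_0$, $u_1$ and $\log(w_1-w_0)$ to $\gamma_0$, $-\gamma_1$ and $-\chi$ respectively. For bounded $\delta$ we have $\chi\asymp\delta^{-2}$.

We need three propositions, which are proved in Sections \ref{sZ}, \ref{sT} and \ref{sL}. In them $C_1$ is an arbitrary constant.

\begin{prop}\label{pZ}
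For admissible $x$ and $n^{2/3}\ll k\le n$,
\[Z_k(x)\sim\Big(\frac{1-b_0}{\chi(b_1-1)}\Big)^{1/2}\big((x+y_1)^d-(x+y_0)^d\big)^ke^{-(y_1^2-y_0^2)/2}.\]
\end{prop}

\begin{prop}\label{pT}
For admissible $x$ and $n^{2/3}\ll k\le n$, the following hold under $\P^*(\,\cdot\mid x,\cE)$.
\begin{itemize}
\item[(i)] For $1\le j\le2C_1n$, the probability that $J=j$ is at most $n^C\Delta^{-j/2}$.
\item[(ii)] Outside an event of negligible probability, $J=0$ and $|P_i-\frac12\br{y^2b^{i-1}}|\le4n^{0.9}$ for $i=1,2,3$.
\item[(iii)] The graph of $\omega$ is simple with probability $\exp(-\br b/2-\br{b^2}/4)+o(1)$.
\end{itemize}
\end{prop}

For a graph $H$ on $[n]$ with mean degree $\bar h<d$ and degree variance $s_H^2$, set
\begin{equation}\label{Psi}
\begin{aligned}
\Psi(H)&=\frac{d^2-1}4-\frac{R_2}{2R_1}-\frac{R_2^2}{4R_1^2}-\frac{R_3}{R_1}\\
&=\frac{\bar h^2}4+\frac{s_H^2}2-\frac{s_H^4}{4(d-\bar h)^2}-\frac{\sum_{ab}(h_a-\bar h)(h_b-\bar h)}{n(d-\bar h)}.
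\end{aligned}
\end{equation}
The two lines agree because, with $r=d-\bar h$, we have $R_1=nr$, $R_2=n(r^2+s_H^2-r)$ and $R_3=mr^2-nrs_H^2+\sum_{ab}(h_a-\bar h)(h_b-\bar h)$. By the second line, $\Psi$ is a bounded and uniformly continuous function of $(P_i/n)_{i\le3}$ where these are bounded and $R_1\ge cdn$, uniformly in $d$.

\begin{prop}\label{pL}
Let $3\le d\le n-1$, and let $H$ be a simple graph on $[n]$ with $m\le C_1n$ and all degrees at most $d$. Then $L(H)\le e^{C(\Delta+J)}$. If $J=0$ and $R_1\ge cdn$, then $L(H)=e^{\Psi(H)+o(1)}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
\emph{Step 1: the integral.} For admissible $x$, Lemma \ref{md} and Proposition \ref{pZ} show that the integrand in \eqref{mix} is asymptotic to
\[\Big(\frac{1-b_0}{\chi(b_1-1)(1+\theta_2)}\Big)^{1/2}e^{F(x)},\]
where the prefactor has order $\kappa$ and
\[F(x)=-\frac{ux^2+\br{y^2}}2+k\log\big((x+y_1)^d-(x+y_0)^d\big)+d(n-k)\log(x+y_2).\]
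By \eqref{xsys} this expression is stationary in each $y_i$. Hence $F'(x)=\br y-ux$, which vanishes at $x_*$. As $x$ increases, $y_2$ does not increase, and neither does
\[(y_1-y_0)^2=dk\Big(1+\frac{1+2u_0}{u_1-u_0}\Big)^{-1}.\]
Thus $F''\le-u$. From \eqref{xsys} we get $d\log\tau(u_0)/d\log x=2/\chi$, and so
\[-F''(x_*)=\frac{2(\gamma_0+\gamma_1)}\chi+\frac{2w_2}{1+2u_2}=\frac{2(\gamma_0e_0+\gamma_1e_1)}{\kappa\chi(1+2u_2)}\asymp\frac1d.\]

The polynomial $Z_kM_{n-k}$ has non-negative coefficients and degree at most $dn$. For $x\le x_*/3$ the integrand is therefore at most $Ce^{F(x_*/3)+ux_*^2/18}\le Ce^{F(x_*)-ux_*^2/6}$. For $x\ge x_*$ it is at most its value at $x_*$ times $(x/x_*)^{dn}e^{-u(x^2-x_*^2)/2}$. Since $ux_*^2\asymp dn$, for a large constant $C_2$ we obtain
\begin{equation}\label{xconc}
\P^*\big(x\notin[x_*/3,C_2x_*]\mid\cE\big)\le e^{-cdn},\qquad\P^*\big(|x/x_*-1|>n^{-1/3}\mid\cE\big)\le e^{-cn^{1/3}}.
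\end{equation}
For $x\sim x_*$, both $F''$ and the prefactor are asymptotically constant, so Laplace's method applies. At $x_*$ we have $ux_*^2+\br{y^2}=dn$ and $z_i=(x_*+y_i)\sqrt{p/(dn)}$. Using $(dn-1)!!\sim\sqrt2(dn/e)^{dn/2}$, we find
\begin{equation}\label{star}
\P^*(\cE)\sim\Big(\frac{2u(1-b_0)}{|F''(x_*)|\chi(b_1-1)(1+\theta_2)}\Big)^{1/2}(z_1^d-z_0^d)^kz_2^{d(n-k)}.
\end{equation}
The first factor equals $B(\kappa)$. In particular $\P^*(\cE)\ge e^{-Cn}$.

\emph{Step 2: simple graphs.} The number of edges of $\G(n,d,p)$ is binomial with mean $O(n)$. For large $C_1$, it exceeds $C_1n$ with probability $o(\P^*(\cE))$. By \eqref{L}, it remains to find the $\P^*(\,\cdot\mid\cE)$-expectation of $L$ over simple $\omega$ with $m\le C_1n$.

Let $\mathcal G$ be the event that $|x/x_*-1|\le n^{-1/3}$ and the conclusion of Proposition \ref{pT}(ii) holds. Its complement has negligible conditional probability. By Proposition \ref{pL}, the complement therefore contributes $o(1)$ on $\{J=0\}$. The event $\{J>0\}$ is empty unless $d>\Delta$. In that case, by \eqref{xconc} and Proposition \ref{pT}(i), it contributes at most
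\[\sum_{j>\Delta}n^Ce^{2Cj}\Delta^{-j/2}+e^{Cn-cdn}=o(1).\]

On $\mathcal G$ we have $P_i=\frac12\br{y^2b^{i-1}}+o(n)$, with the parameters evaluated at $x_*$; so $m\le C_1n$ if $C_1$ is large. Substituting the values $\frac12\br{y^2b^{i-1}}$ and $dn=x^2\br w$ into \eqref{RP} gives
\begin{equation}\label{Rval}
R_1=x\br y,\qquad R_2=x^2\br b,\qquad R_3=\tfrac12x^2\br{b^2}.
\end{equation}
At $x_*$ we have $x\br y=ux^2\asymp dn$. Thus for simple $\omega$ in $\mathcal G$,
\[\log L=\frac{d^2-1}4-\frac{\br b}{2u}-\frac{\br b^2}{4u^2}-\frac{\br{b^2}}{2u}+o(1)=\Xi+\frac{\br b}2+\frac{\br{b^2}}4+o(1).\]
The remark after \eqref{Psi} shows that $\Xi$ is bounded and uniformly continuous in $\kappa$. It vanishes at $\kappa=0$, where $\br{b^i}=(d-1)^ip^i$. Proposition \ref{pT}(iii) now gives
\[\P(\cE)\sim e^\Xi\,\P^*(\cE).\]
Multiplying by $\binom{n-1}{k-1}$ proves (a). Since $L$ is bounded on $\mathcal G$, we have also shown that an event of probability $o(1)$ under $\P^*(\,\cdot\mid\cE)$ has probability $o(1)$ under $\P(\,\cdot\mid\cE)$.

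\emph{Step 3: the other components.} Let $\kappa\ge\rho$. By Lemma \ref{rate}, $v_2\le v_0\le1-c\kappa$ at $x_*$. As $\kappa\gg n^{-1/3}$, it follows that $\theta_2\le1/(d-1)$ whenever $|x/x_*-1|\le n^{-1/3}$.

For such $x$, explore a component outside $[k]$ one stub at a time. By Lemma \ref{md}, its size is dominated by that of a critical percolation cluster on the $d$-regular tree. This cluster has $j$ vertices with probability
\[\frac d{(d-2)j+2}\binom{(d-1)j}{j-1}\frac{(d-2)^{(d-2)j+2}}{(d-1)^{(d-1)j+1}}=O(j^{-3/2}).\]
The expected number of components outside $[k]$ with at least $k$ vertices is thus $O(nk^{-3/2})=o(1)$. By Step 2, under $\P(\,\cdot\mid\cE)$ the set $[k]$ is the unique largest component with probability $1-o(1)$. Hence $\P(|\CC_{\max}|=k)\sim\binom nk\P(\cE)$, which is (b).
\end{proof}

\subsection{Counting connected matchings: proof of Proposition \ref{pZ}}\label{sZ}

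Let $Z_{k,\ell}$ be the number of connected matchings on $k$ vertices with $k+\ell$ pairs, so that
\[Z_k(x)=x^{(d-2)k}\sum_{\ell\ge-1}Z_{k,\ell}\,x^{-2\ell}.\]
Let $W_{k,\ell}$ count the matchings with the same parameters in which every component has more edges than vertices. Put $R=(d-2)k-2\ell$ and
\[D(\theta,\zeta)=1-\theta f(\zeta),\qquad f(\zeta)=\frac{2\big((1+\zeta)^d-1-d\zeta\big)}{d\zeta^2}.\]

\begin{lem}\label{gf}
For $\ell\ge1$ we have $Z_{k,\ell}\le W_{k,\ell}$, and $Z_{k,\ell}\sim W_{k,\ell}$ as $\ell\to\infty$, uniformly in $k$ and $d$. Moreover,
\begin{equation}\label{W}
W_{k,\ell}=k!\,d^k(2\ell-1)!!\,[\theta^k\zeta^{2\ell}]\,\frac{(1-(d-1)\theta)^{3/2}}{(1-\theta)^{R+1}D(\theta,\zeta)^{\ell+1/2}}.
\end{equation}
Deleting the numerator of the fraction gives an upper bound.
\end{lem}

\begin{proof}
Repeatedly delete leaves to obtain the core, and then suppress vertices of degree two to obtain the kernel. The kernel has $E\ge\ell$ edges and minimum degree at least three. The number of matchings with a given kernel does not depend on how its stubs are paired. So in a uniform matching counted by $W_{k,\ell}$, these stubs are paired uniformly, given their set.

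If the kernel is disconnected, some vertex set of total degree $2i\le E$ is paired internally. Such a set has at most $2i/3$ of the at most $2E/3$ vertices. Writing $\mathsf h$ for the entropy function, there are at most $e^{(2E/3)\mathsf h(i/E)}$ candidates. Each is paired internally with probability
\[\frac{(2i-1)!!\,(2E-2i-1)!!}{(2E-1)!!}\le Ce^{-E\mathsf h(i/E)}.\]
The kernel is therefore disconnected with probability at most $C\sum_{i\le E/2}(i/E)^{i/3}=o(1)$.

For \eqref{W}, use exponential generating functions in which $t$ marks vertices. The series $U$ of trees hanging from a stub satisfies $U=td(1+U)^{d-1}$. With $\theta=U/(1+U)$, this reads $td=\theta(1-\theta)^{d-2}$. A matching without tree components is a core, with $j$ vertices say, in which each unused stub is either unmatched or carries a tree. For $\ell\ge0$ the series of these matchings is
\begin{multline*}
\sum_j\frac{t^j}{j!}(2j+2\ell-1)!!\,(1+U)^{(d-2)j-2\ell}\,[\zeta^{2j+2\ell}]\big((1+\zeta)^d-1-d\zeta\big)^j\\
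=(2\ell-1)!!\,(1-\theta)^{2\ell}\,[\zeta^{2\ell}]D(\theta,\zeta)^{-\ell-1/2}.
\end{multline*}
The case $\ell=0$ shows that sets of unicyclic components have series $(1-(d-1)\theta)^{-1/2}$. Divide by this series and apply Lagrange inversion in the form
\[[t^k]\Theta(\theta)=d^k[\theta^k]\,\Theta(\theta)(1-(d-1)\theta)(1-\theta)^{-(d-2)k-1}.\]
This gives \eqref{W}. Not dividing increases the count, and so does dropping the remaining factor $1-(d-1)\theta$.
\end{proof}

\emph{The saddle point.} For now let $u_0,u_1$ be an arbitrary conjugate pair. Set $t=\tau(u_0)/d$ and $V(s)=t(1+s)^d$, so that $V'(u_i)=u_i$ and $V''(u_i)=b_i$. Define
\begin{align*}
T&=V(u_1)-V(u_0)=\frac{w_1-w_0}d,\\
S&=\int_{u_0}^{u_1}(s-V'(s))\,ds=\frac{(u_1-u_0)(v_0+v_1-2)}{2d}.
\end{align*}
With $\partial=d/d\log t$ we have $\partial S=-T$ and $\partial\log T=-\chi$. The integrand of $S$ is concave and vanishes at both ends, so $S>0$. For bounded $\delta$ we have $V'''\asymp d$ on $[u_0,u_1]$, whence $S\asymp\delta^3/d^2$ and $T\asymp\delta/d^2$.

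Let $\Omega(\theta,\zeta)=(1-\theta)^{-R}D(\theta,\zeta)^{-\ell}$. Change variables from $(\theta,\zeta)$ to $t$ and $s=U+(1+U)\zeta$. By Taylor's formula,
\begin{equation}\label{cv}
d^k\theta^{-k}\zeta^{-2\ell}\,\Omega(\theta,\zeta)=t^{-k}\Big(2\int_U^s(s'-V'(s'))\,ds'\Big)^{-\ell}.
\end{equation}
If $\ell/k=S/T$, this is stationary at $U=u_0$, $s=u_1$, that is, at $\theta=\theta_0$ and $\zeta=\zeta_0:=(u_1-u_0)/(1+u_0)$. There
\[\frac\ell k=\frac{v_0+v_1-2}{2(1+u_0+u_1)},\qquad R=\frac{dk}{1+u_0+u_1},\qquad D_0:=D(\theta_0,\zeta_0)=\frac{2S}{(u_1-u_0)^2}.\]
Consequently
\[\varphi(\psi_1,\psi_2)=\Omega(\theta_0e^{i\psi_1},\zeta_0e^{i\psi_2})/\Omega(\theta_0,\zeta_0)\]
is the characteristic function of a random vector with mean $(k,2\ell)$. Its covariance matrix $\Sigma$ is positive definite, since its support contains $(0,0)$, $(1,0)$ and $(1,1)$.

The matrix $\Sigma$ is the Hessian of the logarithm of \eqref{cv} in $(\log\theta,\log\zeta)$. In the variables $(\log t,s)$, the second derivative in $s$ is $\ell(b_1-1)/S$, and its Schur complement is $\ell\,\partial^2(-\log S)=\ell\,\partial(T/S)$. The Jacobian of the change of variables is $(1-b_0)(u_1-u_0)/(1-\theta_0)$. Hence $\varsigma^2:=\partial(T/S)$ is positive and
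\begin{equation}\label{det}
\sqrt{\det\Sigma}=\ell\varsigma\Big(\frac{b_1-1}S\Big)^{1/2}\frac{(1-b_0)(u_1-u_0)}{1-\theta_0}.
\end{equation}
In particular $S/T$ increases with $\delta$, from $0$ to $(d-2)/2$. So each $0<\ell<(d-2)k/2$ determines a conjugate pair.

\emph{The coefficient.} Suppose that this pair has bounded $\delta$. Then $\ell\asymp k\delta^2$, $D_0\asymp\delta$ and $R\theta_0\asymp k$. The constant and linear terms of $\theta_0f$ contribute $b_0$ and $\Theta(\delta)$ at $\zeta_0$. Taking real parts gives $|D|\ge D_0+c\delta(1-\cos(\psi_1+\psi_2))$ on the torus, so
\[|\varphi|\le e^{-ck(1-\cos\psi_1)-c\ell(1-\cos(\psi_1+\psi_2))}\le e^{-c'(k\psi_1^2+\ell\psi_2^2)}\qquad(|\psi_i|\le\pi).\]
The derivatives of $D$ up to order three are $O(1)$, and those involving $\psi_2$ are $O(\delta)$. Hence $\partial_{\psi_1}^i\partial_{\psi_2}^j\log D=O(\delta^{-i})$ for $1\le i+j\le3$.

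Now use the variables $s_1=\psi_1\sqrt k$ and $s_2=\psi_2\sqrt\ell$. The second derivatives of $\log\varphi$ are $O(1)$ and the third derivatives are $O(\ell^{-1/2})$. With the bound on $|\varphi|$, this gives $\det\Sigma\asymp k\ell$, and so $\ell\varsigma\asymp k$ by \eqref{det}. The remaining factor in \eqref{W} is $(1-(d-1)\theta)^{3/2}(1-\theta)^{-1}D^{-1/2}$. Divided by its value at the saddle point, it is $O((1+|s_1|)^{3/2})$ and tends to $1$ pointwise as $\ell\to\infty$.

Cauchy's formula, dominated convergence, \eqref{det} and Lemma \ref{gf} now yield, as $\ell\to\infty$,
\begin{equation}\label{Zkl}
Z_{k,\ell}\,x^{-2\ell}\sim\frac{k!}{2\pi\ell\varsigma}\Big(\frac{1-b_0}{b_1-1}\Big)^{1/2}e^{\phi(\ell)},\qquad\phi(\ell)=-k\log t+\ell\log\frac{\ell}{eSx^2}.
\end{equation}
They also give the upper bound $Ck!\,e^{\phi(\ell)}/k$ for all $\ell\ge1$ with bounded $\delta$.

\emph{The sum over $\ell$.} By stationarity in $t$,
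\[\phi'(\ell)=\log\frac k{Tx^2},\qquad\phi''(\ell)=-\frac{k\chi}{\ell^2\varsigma^2}<0,\]
and $|\phi''|\asymp1/\ell$ for bounded $\delta$. The maximum is at the point $\ell_*$ where $x^2T=k$, which is \eqref{xsys}. There $\ell_*\asymp k^3/n^2\to\infty$. By Laplace's method, the terms with $\ell\ge1$ and $\delta$ below a large constant sum to
\begin{equation}\label{sum}
(1+o(1))\,k!\Big(\frac{1-b_0}{2\pi k\chi(b_1-1)}\Big)^{1/2}t^{-k}e^{-x^2S}\asymp\frac{k!\sqrt{\ell_*}}ke^{\phi(\ell_*)},
\end{equation}
where the parameters are those of \eqref{xsys}.

For larger $\delta$ we have $D_0=\frac{d-2}{d\delta}(v_0+v_1-2)\ge1/6$. Bounding a coefficient by the value of the series at the saddle point, Lemma \ref{gf} gives $Z_{k,\ell}x^{-2\ell}\le Ck!e^{\phi(\ell)}\le Ck!e^{\phi(\ell_*)-ck}$. There are at most $n^2$ such terms. If $\ell=(d-2)k/2$, deleting an edge of a cycle shows that $Z_{k,\ell}\le Z_{k,\ell-1}$.

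It remains to treat $\ell\le0$. Let $t_c=\tau(\eta)/d$, so that $t_c^{-k}=e^{\phi(0+)}\le e^{\phi(\ell_*)}$. Lagrange inversion gives
\begin{align*}
\frac{Z_{k,0}}{k!}&=\frac{d^k}{2k}[\theta^{k-1}]\frac{(d-1)(1-\theta)^{-(d-2)k}}{1-(d-1)\theta}\le\frac{t_c^{-k}}{2k},\\
\frac{Z_{k,-1}}{k!}&=\frac{d^k}{((d-2)k+2)_2}\binom{(d-1)k}k\le\frac{Ct_c^{-k}}{d^2k^{5/2}}.
\end{align*}
Since $x^2\asymp d^2n$ and $n\ll k^{3/2}$, both terms are of smaller order than \eqref{sum}.

Finally, $k=x^2t((1+u_1)^d-(1+u_0)^d)$ and $k+x^2S=(y_1^2-y_0^2)/2$. Stirling's formula turns \eqref{sum}, multiplied by $x^{(d-2)k}$, into the stated expression.\qed

\subsection{The structure of the conditioned matching: proof of Proposition \ref{pT}}\label{sT}

We begin with the unconditioned law.

\begin{lem}\label{conc}
Take $x,\nu,y,\theta$ as in Lemma \ref{md}, and put $b=(d-1)\theta$. The following hold under $\Q_{\nu,x}$.
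\begin{itemize}
\item[(i)] For $1\le j\le Cn$, the probability that some set of vertices, each of degree greater than $\Delta$, has total degree $j$ is at most $\Delta^{-j/2}$.
\item[(ii)] Outside an event of negligible probability, $J=0$ and $|P_i-\frac12y^2b^{i-1}|\le n^{0.9}$ for $i=1,2,3$.
\end{itemize}
\end{lem}

\begin{proof}
Any $i$ given pairs are present with probability at most $x^{-2i}$. Summing over the ways of matching $j$ given stubs, all of them are matched with probability at most
\[\sum_i\binom j{2i}\Big(\frac j{x^2}\Big)^i\Big(\frac{d\nu}{x^2}\Big)^{j-2i}\le\Big(\frac{\sqrt j}x+\frac{d\nu}{x^2}\Big)^j\le\Big(\frac Cd\Big)^j.\]
In (i) there are at most $2^j$ choices for the degrees, $\nu^{j/\Delta}\le2^j$ for the vertices and $(ed/\Delta)^j$ for the stubs. This proves (i), and shows that $J>0$ has negligible probability. Part (ii) follows at once if $\nu\le n^{0.8}$, so assume $\nu>n^{0.8}$.

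The probabilities of having $m+1$ and $m$ pairs are in the ratio $(d\nu-2m)_2/(2(m+1)x^2)$. Since $d\nu-y^2=xy$, this ratio is at most $y^2/(2(m+1))$ for $m\ge y^2/2$, and at least that for $m\le y^2/2-1$. So the law of $m$ is at most $C\sqrt n$ times the Poisson law of mean $y^2/2=O(\nu)$. Thus $|m-y^2/2|\le n^{0.6}$ up to negligible probability.

Given such an $m$, generate $\omega$ by drawing $2m$ stubs without replacement and pairing consecutive ones. Direct calculation gives
\[\E[P_i\mid m]=m\Big(\frac{2m(d-1)}{d\nu}\Big)^{i-1}+O(1)=\tfrac12y^2b^{i-1}+O(n^{0.6}).\]
The conditional probability of $J>0$ is at most $\nu(C/\Delta)^\Delta$. We may therefore replace $h_a$ by $h_a\mathbf 1_{\{h_a\le\Delta\}}$ in $P_2$ and $P_3$. Exchanging two stubs changes the truncated statistics by $O(\Delta^3)$. By Azuma's inequality over the $2m=O(n)$ draws, a deviation of $n^{0.6}$ has probability at most $2\exp(-cn^{0.2}\Delta^{-6})$, which is negligible.
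\end{proof}

Next we realise the connected matching inside an unconditioned one. Put $n_i=x^2w_i/d\asymp n$ for $i=0,1$, so that $n_1-n_0=k$, and let $\nu=\lceil n_1\rceil$. For real $s\asymp n$, define $y$ by $y(x+y)=ds$ and put
\[\psi(s)=ds\log(x+y)-y^2/2-s\log(s/e).\]
By Lemma \ref{md}, $\log(M_s(x)/s!)=\psi(s)+O(\log n)$ at integers $s$. We have $\psi'(s)=\log((x+y)^d/s)$ and $\psi''=O(1/n)$. Moreover $\psi'(n_0)=\psi'(n_1)=\log(x^{d-2}/t)$, with $t=\tau(u_0)/d$. Therefore, by \eqref{sum},
\begin{align*}
\psi(\nu)-\psi(\nu-k)&=k\log(x^{d-2}/t)+k-\tfrac12(y_1^2-y_0^2)+o(1)\\
&=\log(Z_k(x)/k!)+O(\log n).
\end{align*}
It follows that
\[\Q_{\nu,x}(|\CC(1)|=k)=\binom{\nu-1}{k-1}\frac{Z_k(x)M_{\nu-k}(x)}{M_\nu(x)}\ge n^{-C}.\]

Condition on $|\CC(1)|=k$. Up to relabelling, $\CC(1)$ has law $\Q_{k,x}$ conditioned to be connected, and its complement has law $\Q_{\nu-k,x}$. Lemma \ref{conc} applies to the complement directly, and to the whole matching at the cost of a factor $n^C$. The $P_i$ are additive over components. Hence the connected matching satisfies Lemma \ref{conc}(i) with an extra factor $n^C$ and, up to negligible probability,
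\[\big|P_i-\tfrac12(y_1^2b_1^{i-1}-y_0^2b_0^{i-1})\big|\le2n^{0.9}+O(1).\]
Adding an independent matching of law $\Q_{n-k,x}$ proves parts (i) and (ii) of the proposition.

For (iii), let $Y$ be the least number of edges whose deletion makes $\omega$ simple, and let $\mu_{ab}$ be the number of edges joining $a$ to $b$. Adding a loop, or an edge parallel to an existing edge, does not affect $\cE$. It increases $Y$ by one and multiplies the weight by $x^{-2}$.

Give each loop mass $1$ and each other edge $ab$ mass $(\mu_{ab}-1)/\mu_{ab}$, so that the total mass is $Y$. Double counting shows that under the conditional law,
\[(i+1)\Pr(Y=i+1)=\E[\Lambda\mathbf 1_{\{Y=i\}}],\qquad\Lambda=\frac1{x^2}\Big(\frac{R_2}2+\sum_{a<b}\frac{\mu_{ab}}{\mu_{ab}+1}r_ar_b\Big).\]
Now $0\le(R_2+R_3)/(2x^2)-\Lambda\le CY/n$ and $\Lambda\le Cn^2$. By (ii) and \eqref{Rval}, up to negligible probability,
\[\frac{R_2+R_3}{2x^2}=\Lambda_*+o(1),\qquad\Lambda_*=\frac{\br b}2+\frac{\br{b^2}}4=O(1).\]
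Thus $\E Y=\E\Lambda=O(1)$, and $(i+1)\Pr(Y=i+1)=\Lambda_*\Pr(Y=i)+o(1)$ for each fixed $i$. Together these give $\Pr(Y=0)=e^{-\Lambda_*}+o(1)$.\qed

\subsection{Subgraph probabilities for every degree: proof of Proposition \ref{pL}}\label{sL}

Write $\G=\G(n,d)$. For extreme degrees we use the following result of McKay; it is restated in \cite{GIKM}.

\begin{thm}[{\cite[Theorem 4.6]{M85}}]\label{McKay}
Let $g_1,\dots,g_n$ be non-negative integers with sum $2E$ and maximum $g_{\max}\ge1$. Let $H$ be a simple graph on $[n]$ with maximum degree $h_{\max}$. Suppose that $\hat\Delta=2+g_{\max}(\frac32g_{\max}+h_{\max}+1)\le E/2$. Then the number of simple graphs with degrees $(g_a)$ that share no edge with $H$ is
\[\frac{(2E-1)!!}{\prod_ag_a!}\exp\Big(-\mu_1-\mu_1^2-\mu_2+O(\hat\Delta^2/E)\Big),\]
where $\mu_1=\sum_a(g_a)_2/(4E)$ and $\mu_2=\sum_{ab\in H}g_ag_b/(2E)$.
\end{thm}

Suppose first that $d\le n^{1/10}$. If $R_1\ge cdn$, apply Theorem \ref{McKay} to $(r_a)$ with $H$, and to $(d,\dots,d)$ with the empty graph. This gives $L(H)=e^{\Psi(H)+o(1)}$. By the second line of \eqref{Psi}, $\Psi(H)\le C(1+h_{\max})\le C(1+\Delta+J)$.

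If instead $R_1<dn/2$, then $d<4C_1$. In this case $L(H)$ is at most the reciprocal of the probability that the configuration model is simple, which is $O(1)$ by Theorem \ref{McKay}.

From now on $d>n^{1/10}$. If $J=0$, the last two terms in the second line of \eqref{Psi} are $O(\Delta^2/d)=o(1)$. So our task is to prove that
\begin{equation}\label{goal}
\log L(H)=\frac mn-\frac{m^2}{n^2}+\frac{P_2}n+o(1)\qquad\text{when }J=0,
\end{equation}
and then to deal with large degrees. Put $\bar d=n-1-d$, $d_*=\min(d,\bar d)$ and $\alpha=d/n$.

If $\bar d\le n^{1/10}$, Theorem \ref{McKay} applied to the complement of $\G$ gives $\P(H\subset\G)=e^{-m\bar d/n+o(1)}$; this is trivial for $\bar d=0$. Expanding the products in \eqref{L},
\[\log L(H)=-\frac{m\bar d}n+m\log\frac nd-\frac{m^2}{dn}+\frac{P_2}d+o(1),\]
which is \eqref{goal}. We may therefore assume that $d_*>n^{1/10}$ while proving \eqref{goal}.

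\subsubsection{Edge probabilities to first order}

A \emph{prescription} is an event of positive probability which specifies, for certain pairs of vertices, whether they are edges of $\G$. The other pairs are \emph{free}. The \emph{load} of a vertex is the number of specified pairs containing it. We work conditionally on a prescription and write $\pi_{ab}$ for the probability that $ab$ is an edge, with $\pi_{aa}=0$.

For $b\ne b'$, let $\mathcal D$ be the set of $z\notin\{b,b'\}$ such that $zb$ and $zb'$ are both free and exactly one of them is an edge. Let $X$ of these vertices be adjacent to $b$, and $Y$ to $b'$. Redistributing $\mathcal D$ between $b$ and $b'$, with $X$ and $Y$ fixed, preserves both regularity and the prescription. So given everything else, this partition of $\mathcal D$ is uniform. If $zb$ and $zb'$ are free, we obtain
\begin{equation}\label{exch}
\pi_{zb}-\pi_{zb'}=\E\Big[\mathbf 1_{\{z\in\mathcal D\}}\frac{X-Y}{X+Y}\Big].
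\end{equation}
By regularity $|\Gamma(b)\setminus\Gamma[b']|=|\Gamma(b')\setminus\Gamma[b]|$. Hence $|X-Y|\le2s$ if $b$ and $b'$ have load at most $s$.

\begin{lem}\label{first}
\begin{itemize}
\item[(i)] If all vertices, with at most one exception, have load at most $s$, then $\sum_z|\pi_{zb}-\alpha|\le4s+3$ for each non-exceptional $b$.
\item[(ii)] If all loads are at most $2\Delta$, then $\min(X,Y)\ge d_*/6$ with probability at least $1-n^{-10}$, and $\pi_{ab}=\alpha+O(\Delta/n)$ for every free pair $ab$.
\end{itemize}
\end{lem}

\begin{proof}
For non-exceptional $b'$, summing \eqref{exch} gives $\sum_z|\pi_{zb}-\pi_{zb'}|\le2s+(2s+2)$, where the second term accounts for the $z$ to which \eqref{exch} does not apply. Average over all $b'\in[n]$ and use $\sum_{b'}\pi_{zb'}=d$. The exceptional vertex contributes at most $1$, so (i) follows.

For (ii), by taking complements we may assume that $d\le\bar d$. Condition on $\Gamma(b)$, and then on up to $j=\lfloor\Delta\rfloor$ edges at $b'$. All vertices except $b$ still have load at most $3\Delta+1$. Applying (i) $j$ times gives
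\[\E|\Gamma(b)\cap\Gamma(b')|^j\le(\alpha d+12\Delta+7)^j\le(0.6d)^j.\]
So $|\Gamma(b)\cap\Gamma(b')|\le0.8d$ with probability at least $1-(3/4)^j$, and then $X,Y\ge d/6$.

If $ab$ and $ab'$ are free, \eqref{exch} now gives
\[|\pi_{ab}-\pi_{ab'}|\le\frac{12\Delta}d(\pi_{ab}+\pi_{ab'})+n^{-10}.\]
Sum over the $n-O(\Delta)$ choices of $b'$, for which $\sum\pi_{ab'}=d+O(\Delta)$. This yields $n\pi_{ab}(1+O(\Delta/d))=d+O(\Delta)$, as required.
\end{proof}

\subsubsection{Edge probabilities to second order}

Take the prescription $F\subset\G$, where $F$ has $m\le C_1n$ edges and degrees $h_a\le\Delta$. Let $ab$ and $ab'$ be distinct free pairs. Let $\mathcal I$ be the event that $ab'$ is an edge and $ab$ is not, and write $\E'$ and $\Var'$ for moments given $\mathcal I$.

Given everything except the partition of $\mathcal D$, and given $a\in\mathcal D$, the vertex $a$ is joined to $b$ or $b'$ with probabilities proportional to $X$ and $Y$. By Lemma \ref{first}(ii), therefore,
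\begin{equation}\label{ratio}
\frac{\pi_{ab}}{\pi_{ab'}}-1=\big(1-\alpha+O(\Delta/n)\big)\,\E'\Big[\frac{X-Y}Y\Big]+O(n^{-9}).
\end{equation}
We claim that
\begin{align}
\E'[X-Y]&=(h_{b'}-h_b)(1-\alpha)+O(\Delta^2/n),&\Var'(X-Y)&=O(\alpha\Delta^2),\label{m1}\\
\bar Y:=\E'Y&=r_{b'}(1-\alpha)+O(\alpha\Delta)\asymp d_*,&\Var'Y&=O(\alpha d_*\Delta).\label{m2}
\end{align}
We use Lemma \ref{first}(ii) repeatedly, adding a bounded number of pairs to the prescription.

By regularity, $X-Y=|\Gamma_F(b')\setminus\Gamma[b]|-|\Gamma_F(b)\setminus\Gamma[b']|$. The sizes of $\Gamma_F(b')\setminus\Gamma_F[b]$ and $\Gamma_F(b)\setminus\Gamma_F[b']$ are at most $\Delta$ and differ by $h_{b'}-h_b$. Each of their elements is left out of the corresponding count with probability $\alpha+O(\Delta/n)$. This proves \eqref{m1}.

Next, $r_{b'}-Y$ counts the $z\in\Gamma[b]$ for which $zb'$ is an edge outside $F$. All but $O(\Delta)$ vertices are counted with probability $(\alpha+O(\Delta/n))^2$, and the rest with probability $O(\alpha)$. So the mean is $\alpha d+O(\alpha\Delta)$. The same estimate holds for the mean number of other vertices counted, given that a specified vertex is counted. Hence $\Var'Y=O(\alpha d\Delta)$, which proves \eqref{m2} for $\alpha\le1/2$.

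For $\alpha>1/2$, apply the same argument to $Y$ itself. Its mean is $n\alpha(1-\alpha)+O(\Delta)$, also when a specified vertex is known to be counted. So $\Var'Y=O(d_*\Delta)$, and \eqref{m2} holds in this case too.

Now write
\[\frac1Y=\frac1{\bar Y}-\frac{Y-\bar Y}{\bar Y^2}+\frac{(Y-\bar Y)^2}{Y\bar Y^2}.\]
Use Cauchy--Schwarz for the second term. For the third, use $|X-Y|\le2\Delta$ and the lower bound on $Y$ from Lemma \ref{first}(ii). We get
\[\E'\Big[\frac{X-Y}Y\Big]=\frac{\E'[X-Y]}{\bar Y}+O\big(\alpha\Delta^{3/2}d_*^{-3/2}\big).\]
Since $\alpha(1-\alpha)\asymp d_*/n$ and $\Delta^3\ll d_*$, substitution in \eqref{ratio} gives
\[\frac{\pi_{ab}}{\pi_{ab'}}=1+\frac{(h_{b'}-h_b)(1-\alpha)}{r_{b'}}+o(1/n)=\frac{r_be^{h_b/n}}{r_{b'}e^{h_{b'}/n}}\big(1+o(1/n)\big).\]
The $\pi_{ab'}$ over free pairs $ab'$ sum to $r_a$, while over the same $b'$,
\[\sum r_{b'}e^{h_{b'}/n}=dn-2m+\frac{2md}n-(1+h_a)d+O(\Delta^2).\]
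Consequently
\[\pi_{ab}=\frac{r_ar_b}{dn-2m-1}\exp\Big(\frac{1+h_a+h_b-2m/n}n+o(1/n)\Big).\]
By \eqref{L}, the exponential factor equals $L(F+ab)/L(F)$. Adding the $O(n)$ edges of $H$ one at a time proves \eqref{goal}.

\subsubsection{Vertices of large degree}

Let $d>n^{1/10}$, and let $F$ be any graph with at most $C_1n$ edges and $\P(F\subset\G)>0$. We claim that $\P(ab\in\G\mid F\subset\G)\le10d/n$ for $ab\notin F$.

This is trivial if $d\ge n/10$. Otherwise, replace $ab$ and an oriented edge $a'b'\notin F$ by $aa'$ and $bb'$, where $a'\notin\Gamma[a]$ and $b'\notin\Gamma[b]$. There are at least $dn-2C_1n-2d(d+1)\ge dn/2$ ways to do this and at most $d^2$ ways to reverse it. The claim follows.

Delete from $H$ the $j\le J$ edges that meet vertices of degree greater than $\Delta$. Call the result $H'$, with degrees $h'_a\le\Delta$. By \eqref{goal}, $L(H')\le e^{C\Delta}$. The claim and the inequality $(s)_i\ge(s/e)^i$ give
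\[\frac{L(H)}{L(H')}\le\frac{(10d/n)^j(dn)^j}{\prod_a(d-h_a')_{h_a-h_a'}}\le\frac{(10d^2)^j}{(d/(2e))^{2j}}\le e^{CJ}.\]
This completes the proof of Proposition \ref{pL}.\qed

\section{Proof of Theorem \ref{main}: tail estimates}\label{tail}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By (a) and (b), uniformly for $k\le j\le n$,
\[\P(|\CC_{\max}|=j)\sim f_je^{-nI(j/n)},\qquad\P(|\CC(V_n)|=j)\sim\frac jnf_je^{-nI(j/n)},\]
where $f_j=B(j/n)e^{\Xi(j/n)}\,\P(\mathrm{Bin}(n,j/n)=j)$. The function $Be^\Xi/\kappa$ is of order one and uniformly continuous. So Stirling's formula gives
\begin{equation}\label{fr}
\frac{f_{k+i}}{f_k}\le C\Big(1+\frac ik\Big)\Big(\frac{n-k+1}{n-k-i+1}\Big)^{1/2},
\end{equation}
and the ratio tends to $1$ if $i=o(\min(k,n-k))$.

Let $s=I'(\kappa)$, so that $e^{-s}=\tau(u_2)/\tau(u_0)$. By convexity, $nI(\kappa+i/n)\ge nI(\kappa)+si$. Passing to subsequences, we may assume that either $\kappa\to1$ or $\kappa\le1-c$.

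If $\kappa\to1$, then $s\to\infty$ and the right side of \eqref{fr} is $O(\sqrt{1+i})$. Both tail sums are then asymptotic to their first terms, as claimed.

If $\kappa\le1-c$, then $s=O(1)$. Put $\hat\kappa=\kappa+(1-v)_+$. Integrating $I''$ in Lemma \ref{rate} gives $s\ge c(\kappa-\rho)\hat\kappa$. Since $k(\kappa-\rho)^2\to\infty$, it follows that
\[ks\to\infty,\qquad ns^2/\hat\kappa\to\infty.\]
Fix a large $C_3$. For $i\le C_3/s$ we have $i=o(k)$ and
\[nI(\kappa+i/n)-nI(\kappa)=si+O(\hat\kappa i^2/n)=si+o(1).\]
Relative to the first term, these terms therefore sum to $(1+o(1))\sum_{i\le C_3/s}e^{-si}$.

By \eqref{fr}, the terms with $C_3/s<i\le(n-k)/2$ contribute $O(e^{-C_3/2}/s)$. The remaining terms contribute $O(n^3e^{-cns})=o(1)$, because $ns\ge\sqrt{n\hat\kappa}\ge n^{1/3}$. These bounds also hold with the extra factor $(k+i)/k$ needed for $\CC(V_n)$. Letting $C_3\to\infty$ gives the factor $1/(1-e^{-s})$ in both sums.
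\end{proof}

\subsection{The cubic exponent and its correction: proof of Corollary \ref{cor}}

Put $\varepsilon=\lambda n^{-1/3}$, $h=\kappa+|\varepsilon|$ and $\beta=d/(d-1)$, and suppose that $h\to0$. From Section \ref{param},
\begin{gather*}
v=1+\frac{d-1}{d-2}\varepsilon+O(\varepsilon^2),\qquad v_2=v-\delta,\qquad\kappa=\beta\delta(1+O(h)),\\
g(1+s)-g(1)=\frac{d-2}{d-1}\Big(\frac{s^2}2-\frac{\beta s^3}3\Big)+O(s^4).
\end{gather*}
By \eqref{conj}, $g(v_0)-g(1)=\frac{d-2}{8(d-1)}\delta^2+O(\delta^4)$. With $\kappa_*=\lambda_*n^{-1/3}$, Lemma \ref{rate} gives
\begin{equation}\label{Ip}
I'(\kappa)=\frac{3\sigma^2}8(\kappa-\kappa_*)(\kappa-\kappa_*/3)+O(h^3),
\end{equation}
and $\rho=\kappa_*+O(\varepsilon^2)$ when $\varepsilon>0$.

We also have $u_i\sim u\sim\eta$ and $1-b_0\sim b_1-1\sim(d-2)\kappa/(2d)$. So $B\sim\sigma\kappa/2$, while $\Xi\to0$. When its hypothesis holds, Theorem \ref{main}(c) becomes
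\begin{equation}\label{small}
\P(|\CC_{\max}|\ge k)\sim\frac{\sigma\sqrt k}{\sqrt{8\pi}\,n\,I'(\kappa)}\,e^{-nI(\kappa)}.
\end{equation}
Take $k=\lfloor An^{2/3}\rfloor+1$. Replacing $\kappa$ by $An^{-1/3}$ changes $nI$ by $O(h^2)=o(1)$.

In case (i) we have $nh^4\to0$. The expansion of $\rho$ shows that the hypothesis of Theorem \ref{main}(c) holds. Integrating \eqref{Ip} gives $nI=G_\lambda(A,d)+o(1)$. Since $(A-\lambda_*)(A-\lambda_*/3)\to\infty$ and $n^{2/3}h^3\to0$, the error term in \eqref{Ip} is of smaller order than the main term. Substituting in \eqref{small} proves (i).

In case (ii) we have $v=1$. Then $w_1-w_0=\eta\delta(1+2\eta+O(\delta^2))$ and $\br w=\eta(1+\eta+O(\delta^2))$, so $\kappa=\beta\delta+O(\delta^3)$. Hence
\[I'(\kappa)=\frac{d-2}{d-1}\Big(\frac{3\delta^2}8+\frac{\beta\delta^3}3\Big)+O(\delta^4)=\sigma^2\Big(\frac{3\kappa^2}8+\frac{\kappa^3}3\Big)+O(\kappa^4).\]
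Integration and \eqref{small} give (ii). The statement for $\CC(V_n)$ follows from the second formula in Theorem \ref{main}(c).\qed

\end{document}
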